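\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ranexp}{\mathbb{R}_{\mathrm{an},\exp}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\val}{val}

\title{Optimal regular projections in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $n+1$ generic projections form a set of regular projections, in the sense of Mostowski, for any set $X\subset\R^n$ of dimension less than $n$ definable in a polynomially bounded o-minimal structure. We find the least number of projections for each value of $\dim X$. The estimates are uniform in families and hold for derivatives of any given order. In arbitrary o-minimal structures the same number suffices after a loss in the gradient estimate, and we determine which losses are admissible. For semialgebraic sets of degree $D$ and $n+1$ projections, we show that the best aperture of the cones has order exactly $D^{-2n-2}$.
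\end{abstract}
\maketitle

\begin{center}
\textbf{Introduction}
\end{center}

Regular projections (Definition~\ref{def}) were introduced by Mostowski \cite{MS} in complex analytic geometry. Parusi\'nski \cite{Pa1} proved that $n+1$ generic projections form a regular set for a compact subanalytic subset of $\R^n$ of dimension less than $n$. He applied this to Lipschitz stratifications \cite{Pa3} and to regular covers \cite{Pa2}.

In the o-minimal setting, Nguyen obtained regular projections after a bi-Lipschitz change of the ambient space (see the account in \cite{O}). The closest work to ours is that of Oudrane \cite{O}. He proved that, in a polynomially bounded structure, every definable $X\subset\R^n$ with $\dim X<n$ has some finite set of regular projections. He also showed that this fails in $\R^3$ for every other o-minimal structure, while a weak version with no gradient estimate always holds. His number of projections depends on $X$. He asked, already for the weak version, whether it can be made independent of $X$, and whether the projections can be taken in a dense open definable set \cite[Questions 1 and 2]{O}.

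We answer both questions, for the full version. Our main result, Theorem~\ref{main}, says that in a polynomially bounded structure, if $\dim X\le d<n$, then
\[
k(n,d)=\Big\lfloor \frac{n}{\max(1,\,n-1-d)}\Big\rfloor+1\ \le\ n+1
\]
generic projections suffice. This number is optimal for all $n$ and $d$ (Proposition~\ref{fewer}). The set $X$ need not be closed or bounded. The aperture $\varepsilon$ of the cones can be half the distance from the chosen tuple to the exceptional set, the derivatives of order $j$ obey a bound of order $\varepsilon^{-j}$, and the constants are uniform in definable families.

We then remove the hypothesis on the structure. Replace the usual estimate $\|\grad f\|\le C|f|$ by $\|\grad f\|\le C|f|\,\Phi(|\log|f||)$, with $\Phi$ definable. For $n\geq 3$, the theorem holds in all o-minimal structures defining $\Phi$ if and only if $\int_0^\infty du/\Phi(u)<\infty$ (Theorem~\ref{loss} and Proposition~\ref{spiral}). In $\Ranexp$ a finite product of iterated logarithms, depending on $X$, is enough (Theorem~\ref{anexp}). In the plane there is never any loss (Theorem~\ref{plane}). Finally, Theorem~\ref{degree} shows that for semialgebraic sets of degree $D$ the best aperture attainable with $n+1$ projections has order $D^{-2n-2}$.

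The main theorem rests on a classical dimension count in the space of tuples and on a bound for logarithmic derivatives away from a hypersurface. In the polynomially bounded case such a bound is known: see Halupczok and Yin \cite[\S2.2]{HY}, and \cite{Pa3,NV} for related estimates. We derive it from monotonicity along coordinate lines, in the spirit of the derivative bounds of \cite{KP}. This argument needs no preparation theorem and works for other weights too.

\section{Definitions, terminology, notation}

\subsection{Notations}
\begin{itemize}
\item Throughout, $n\ge2$, $m=n-1$, and $p\ge1$ is an integer. Points of $\R^n$ are written $z=(z',z_n)$, and $e_1,\dots,e_m$ is the standard basis of $\R^m$.
\item For $v\in\R^m$ we put $\hat v=(v,1)$ and $\pi_v(z)=z'-z_nv$.
\item $B(v,r)$ is an open Euclidean ball. For tuples $V=(v_1,\dots,v_k)$ we use the norm $\max_i\|v_i\|$. The distance to the empty set is $+\infty$.
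\item Signs take the three values $-1,0,1$. For a field $E$ we put $E^*=E\setminus\{0\}$.
\item For $u\ge0$ we put $L_0(u)=u$, $L_{j+1}(u)=\log(1+L_j(u))$, and
\[
\Phi_N(u)=\prod_{j=0}^{N-1}(1+L_j(u))=1/L_N'(u).
\]
\end{itemize}

\subsection{O-minimal structures}
Definable means definable, with parameters, in an o-minimal structure $\mathcal D$ on the real field. The structure is polynomially bounded if every definable function of one variable is $O(t^N)$ at $+\infty$ for some $N$. We use freely $C^p$ cell decomposition, uniform finiteness, definable choice and the basic properties of dimension \cite{VD}. If $\mathcal D$ is not polynomially bounded, it defines $\exp$ \cite{Mi}. Also, $\mathcal D$ has an o-minimal expansion which defines $\exp$ and the primitives of the continuous $\mathcal D$-definable functions on intervals \cite{Sp}.

\subsection{Two consequences of cell decomposition}

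\begin{lem}\label{tuples}
Let $(Z_{a,x})$, $(a,x)\in A\times\R^q$, be a definable family of subsets of $\R^l$ of dimension at most $l-c$, and let $kc>q$. The closures $\Sigma_a$ of the sets $\bigcup_x (Z_{a,x})^k$ form a definable family of closed nowhere dense subsets of $(\R^l)^k$. If $0<r\le\dist(V,\Sigma_a)$, then for every $x$ one of the balls $B(v_i,r)$ misses $Z_{a,x}$.
\end{lem}

\begin{proof}
We have $\dim\Sigma_a\le q+k(l-c)<kl$. If each $B(v_i,r)$ contained a point $w_i\in Z_{a,x}$, then $(w_1,\dots,w_k)\in\Sigma_a$ would be at distance less than $r$ from $V$.
\end{proof}

Let $g=(g_b)$ be a definable family of functions $\R^m\to\R$. A \emph{slice} of $g$ is a function
\[
\phi(t)=|g_b(v+tre_j)|,\quad 0<t<1\qquad (v\in\R^m,\ r\in\R^*,\ 1\le j\le m),
\]
which is positive and $C^1$. The slices form a definable family. For a continuous definable $\omega:(0,\infty)\to(0,\infty)$, put
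\[
\kappa_\omega(g)=\sup_{\phi}\ \inf_{0<t<1}\frac{|\phi'(t)|}{\omega(\phi(t))}\in[0,+\infty],
\]
where $\phi$ runs over the slices and $\sup\emptyset=0$.

\begin{lem}\label{mono}
There is a definable family of closed sets $Z_b\subset\R^m$ of dimension less than $m$ with the following property. If $B(v,r)\cap Z_b=\emptyset$, then $g_b$ is $C^p$ and of constant sign on $B(v,r)$. If this sign is not zero, then for each $j$ the function $h_j=|\partial_jg_b|/\omega(|g_b|)$ is at least $h_j(v)$ on one of the two radii of the ball parallel to $e_j$. In particular,
\begin{equation}\label{basic}
|\partial_jg_b(v)|\le \kappa_\omega(g)\,r^{-1}\,\omega(|g_b(v)|).
\end{equation}
\end{lem}

\begin{proof}
Define $h_j$ at the points near which $g_b$ is $C^1$ and nonzero, and extend it by $0$. Let $Z_b$ be the complement of the set of points near which $g_b$ is $C^p$, all $h_j$ are $C^1$, and $g_b,\partial_1h_1,\dots,\partial_mh_m$ have constant signs. This is a definable family, and $\dim Z_b<m$ by cell decomposition.

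On a ball $B(v,r)$ missing $Z_b$ these signs are constant. So $h_j$ is monotone on the diameter parallel to $e_j$, and $h_j\ge h_j(v)$ on one half of it. The slice $\phi(t)=|g_b(v\pm tre_j)|$ along this half satisfies $|\phi'|/\omega(\phi)\ge rh_j(v)$, which gives \eqref{basic}.
\end{proof}

\section{Regular projection theorem}

For $x\in\R^n$, $v\in\R^m$ and $\varepsilon>0$, the cone of aperture $\varepsilon$ is
\[
C_\varepsilon(x,v)=\{x+t\hat w:\ t\in\R^*,\ w\in B(v,\varepsilon)\}.
\]

\begin{defi}\label{def}
As in \cite{O}, $\pi_v$ is \emph{$(\varepsilon,p)$-weak regular at $x$} for $X\subset\R^n$ if
\begin{itemize}
\item[(1)] the restriction of $\pi_v$ to $X$ has finite fibres;
\item[(2)] $X\cap C_\varepsilon(x,v)$ is a finite, possibly empty, disjoint union of sets $\{x+f(w)\hat w: w\in B(v,\varepsilon)\}$, with $f:B(v,\varepsilon)\to\R^*$ of class $C^p$.
\end{itemize}
We call these functions $f$ the \emph{sheets}. The projection is \emph{$(\varepsilon,C,p)$-regular at $x$} if in addition
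\begin{itemize}
\item[(3)] every sheet satisfies $\|\grad f\|\le C|f|$.
\end{itemize}
A \emph{loss} is a continuous definable function $\Phi:[0,\infty)\to[1,\infty)$. We say \emph{$(\varepsilon,C,p)$-regular with loss $\Phi$} when (3) is replaced by
\begin{itemize}
\item[(3$'$)] every sheet satisfies $\|\grad f\|\le C|f|\,\Phi(|\log|f||)$.
\end{itemize}
A tuple $V=(v_1,\dots,v_k)$ has one of these properties for $X$ if, at every $x\in\R^n$, at least one $\pi_{v_i}$ has it.
\end{defi}

\begin{rmk}\label{smooth}
The map $(w,t)\mapsto x+t\hat w$ is a diffeomorphism from $\R^m\times\R^*$ onto $\{z_n\ne x_n\}$. So under (2), $X$ is a $C^1$ hypersurface near each of its points in the cone.
\end{rmk}

In this section $(X_a)_{a\in A}$ is a definable family of subsets of $\R^n$ of dimension at most $d$, where $0\le d\le n-1$. We put
\[
c=\max(1,m-d),\qquad k=k(n,d)=\lfloor n/c\rfloor+1 .
\]
An \emph{exceptional family} is a definable family $(\Sigma_a)_{a\in A}$ of closed nowhere dense subsets of $(\R^m)^k$.

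\subsection{Weak regular projections in generic directions}

Here $\mathcal D$ is arbitrary. Put $T_{a,x}(w)=\{t\in\R^*: x+t\hat w\in X_a\}$. There is $M$ such that each of these sets, if finite, has at most $M$ elements. For $1\le l\le M$, let $f^l_{a,x}(w)$ be the $l$-th smallest element of $T_{a,x}(w)$ if this set is finite with at least $l$ elements, and $0$ otherwise. Each $f^l$ is a definable family of functions on $\R^m$.

\begin{thm}\label{weak}
Let $(Z'_{a,x})$ be any definable family of subsets of $\R^m$ of dimension less than $m$. There is an exceptional family $(\Sigma_a)$ such that, if $0<2\varepsilon\le\dist(V,\Sigma_a)$, then for every $x\in\R^n$ there is $i$ for which:
\begin{itemize}
\item[(i)] $\pi_{v_i}$ is $(\varepsilon,p)$-weak regular at $x$ for $X_a$, and its sheets are restrictions of functions $f^l_{a,x}$;
\item[(ii)] if there is at least one sheet, then $B(v_i,2\varepsilon)\cap Z'_{a,x}=\emptyset$.
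\end{itemize}
\end{thm}

\begin{proof}
Let $S_a$ be the set of $v$ such that $X_a$ contains a nontrivial segment parallel to $\hat v$. Condition (1) holds for $v\notin S_a$. We claim that $\dim S_a<d$.

Suppose that $S_a$ is nonempty, of dimension $e$. By definable choice and cell decomposition there are an open box $U\subset\R^e$, a definable $C^1$ immersion $v:U\to S_a$, a definable $C^1$ map $y:U\to\R^n$ and $\tau>0$ such that
\[
y(u)+t\,(v(u),1)\in X_a\qquad(u\in U,\ |t|<\tau).
\]
The partial derivatives of this map are $\partial_jy+t(\partial_jv,0)$ and $(v,1)$. Their exterior product is a polynomial in $t$ with a nonzero coefficient of $t^e$. So the map has rank $e+1$ somewhere, and $e+1\le d$.

If $d\le n-2$, put $Z_{a,x}=S_a\cup\{w:T_{a,x}(w)\ne\emptyset\}$. By Remark~\ref{smooth} its dimension is at most $d=m-c$. The cone over a ball missing $Z_{a,x}$ does not meet $X_a$.

If $d=n-1$, let $Z_{a,x}$ be the union of $S_a$, of $Z'_{a,x}$, and of the sets that Lemma~\ref{mono} attaches to $f^1,\dots,f^M$ for $\omega(r)=r$. Its dimension is at most $m-1=m-c$. On a ball missing $Z_{a,x}$, the sets $T_{a,x}(w)$ are finite, and each $f^l_{a,x}$ is $C^p$ and vanishes everywhere or nowhere. Those that vanish nowhere are the sheets required in (2).

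In both cases we conclude by Lemma~\ref{tuples}, since $kc>n$.
\end{proof}

\subsection{Counterexamples}

\begin{prop}\label{fewer}
There is a real algebraic set $X\subset\R^n$ of dimension at most $d$ for which no tuple of $k(n,d)-1$ projections is $(\varepsilon,1)$-weak regular, whatever $\varepsilon>0$ is. For $d=n-1$ one can take the unit sphere.
\end{prop}

\begin{proof}
Put $s=\lfloor n/c\rfloor$, and let $v_1,\dots,v_s$ and $\varepsilon$ be arbitrary.

\emph{Case 1: $d=n-1$, so $s=n$.} Choose $w_i\in B(v_i,\varepsilon)$ such that the unit vectors $u_i=\hat w_i/\|\hat w_i\|$ are linearly independent. Let $z$ satisfy $\langle z,u_i\rangle=1$ for all $i$. Since $n\ge2$, we have $\|z\|>1$. The point $x=z/\sqrt{\|z\|^2-1}$ lies outside the closed unit ball, and $\|x\|^2-\langle x,u_i\rangle^2=1$. So each line $x+\R\hat w_i$ is tangent to the sphere, and there are arbitrarily close lines through $x$ which miss it. Hence (2) fails at $x$ for every $i$.

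\emph{Case 2: $d\le n-2$.} By Remark~\ref{smooth} it is enough to find $x$ such that all $s$ cones meet $X$. If $s=1$, take $X=\{0\}$ and $x=-\hat v_1$.

If $s\geq2$, partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_s$ with at least $c$ elements each. On $\R^m$ put $\ell_j(y)=y_j$ for $j\le m$ and $\ell_n(y)=1-y_1-\dots-y_m$, and let $\ell_j^0$ be the linear part of $\ell_j$. The set
\[
X=\bigcup_{i=1}^s\{(y,0):\ \ell_j(y)=0\text{ for all }j\in I_i\}
\]
has dimension at most $m-c=d$. The linear form $\sigma(w_1,\dots,w_s)=\sum_i\sum_{j\in I_i}\ell^0_j(w_i)$ is nonzero, because $I_1$ is a nonempty proper subset. Choose $w_i\in B(v_i,\varepsilon)$ with $\sigma\ne0$, and put $t=-1/\sigma$. The $n$ numbers $-t\ell_j^0(w_i)$, $j\in I_i$, add up to $1$, so they are the values $\ell_j(y)$ at some $y\in\R^m$. For $x=(y,-t)$ we get $x+t\hat w_i\in X$ for every $i$.
\end{proof}

The next example is modelled on the one in \cite[\S2.2]{O}, which treats $\Phi=1$.

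\begin{prop}\label{spiral}
Let $n\ge3$, and let $\Phi$ be a loss such that $G(u)=\int_0^u dr/\Phi(r)$ is unbounded. There is a bounded hypersurface $X\subset\R^n$, definable in the o-minimal structure generated by $\exp$ and $G$, for which no finite tuple is $(\varepsilon,C,1)$-regular with loss $\Phi$, whatever $\varepsilon$ and $C$ are.
\end{prop}

\begin{proof}
For $0<t<1$ put $\Psi(t)=G(\log(1/t))$ and $\omega(t)=t\,\Phi(\log(1/t))$, so that $\Psi'=-1/\omega$. We have $G(u)\le u$. Since $\Phi$ is definable and $G$ is unbounded, $\Phi(u)\le u^2$ for large $u$. Therefore
\[
\Psi(t)\to+\infty,\qquad t\Psi(t)\to0,\qquad \Psi(t)^2\omega(t)\to0\qquad (t\to0^+).
\]
Take
\[
X=\{z\in(-1,1)^n:\ z_n>0,\ z_1\Psi(z_n)=\exp(z_2/z_n)\},\qquad x_s=(s,0,\dots,0).
\]
Fix $\lambda=(\lambda_1,\dots,\lambda_m)\in\R^m$. The function $\sigma_\lambda(t)=e^{\lambda_2}/\Psi(t)-\lambda_1t$ is positive for small $t$ and tends to $0$ with $t$. So for every small $s>0$ there is $t=t(s)$ with $\sigma_\lambda(t)=s$, and we can choose it so that $t(s)\to0$ as $s\to0$. Then $x_s+t\hat\lambda\in X$.

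Suppose that $\pi_\lambda$ is weak regular at $x_s$. Some sheet $f$ has $f(\lambda)=t$, and it satisfies $\sigma_w(f(w))=s$ for all $w$ near $\lambda$. Differentiating in the second coordinate of $w$ gives
\[
\frac{|\partial_2f(\lambda)|}{\omega(f(\lambda))}=\frac{\Psi(t)}{|1-\lambda_1e^{-\lambda_2}\Psi(t)^2\omega(t)|}.
\]
The right side tends to $+\infty$ as $s\to0$. So, given $C$ and finitely many $\lambda$, none of the $\pi_\lambda$ is regular with constant $C$ and loss $\Phi$ at $x_s$ when $s$ is small.
\end{proof}

\subsection{The optimal theorem in polynomially bounded structures}

\begin{lem}\label{kappa}
If $\mathcal D$ is polynomially bounded and $\omega(r)=r$, then $\kappa_\omega(g)<\infty$ for every definable family $g$.
\end{lem}

\begin{proof}
Otherwise definable choice gives a definable family of slices $(\phi_s)_{s>0}$ with $|\phi_s'|\ge s\phi_s$ on $(0,1)$. By the mean value theorem applied to $\log\phi_s$,
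\[
\frac{\phi_s(2/3)}{\phi_s(1/3)}+\frac{\phi_s(1/3)}{\phi_s(2/3)}\ge e^{s/3}.
\]
The left side is a definable function of $s$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Assume that $\mathcal D$ is polynomially bounded. Let $(X_a)_{a\in A}$ be a definable family of subsets of $\R^n$ of dimension at most $d<n$, let $p\ge1$, and put $k=k(n,d)\le n+1$. There are a constant $K$ and a definable family of closed nowhere dense sets $\Sigma_a\subset(\R^{n-1})^k$ with the following properties.
\begin{itemize}
\item[(a)] If $0<2\varepsilon\le\dist(V,\Sigma_a)$, then $V=(v_1,\dots,v_k)$ is $(\varepsilon,K/\varepsilon,p)$-regular for $X_a$.
\item[(b)] In (a), the projection which is regular at a given point can be chosen so that every sheet $g$, and every difference $g$ of two sheets, satisfies
\[
|\partial^\alpha g|\le K\varepsilon^{-|\alpha|}\,|g|\qquad(|\alpha|\le p).
\]
\item[(c)] For every nonempty open $U\subset(\R^{n-1})^k$ there is $\varepsilon>0$ such that, for every $a\in A$, some $V\in U$ has $\dist(V,\Sigma_a)\ge2\varepsilon$.
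\end{itemize}
The number $k(n,d)$ cannot be lowered.
\end{thm}

\begin{proof}
Consider the families $f^l$ and $f^l-f^{l'}$, together with their partial derivatives in $w$ of orders $1,\dots,p-1$. A derivative is taken to be $0$ at points near which the function is not $C^p$. These are finitely many definable families. For $\omega(r)=r$, Lemma~\ref{kappa} gives a common bound $\kappa\ge1$ for their numbers $\kappa_\omega$. Let $Z'_{a,x}$ be the union of the sets that Lemma~\ref{mono} attaches to them, and take $\Sigma_a$ from Theorem~\ref{weak}.

Let $0<2\varepsilon\le\dist(V,\Sigma_a)$, let $x\in\R^n$, and take $i$ as in Theorem~\ref{weak}. Let $g$ be a sheet or a difference of two sheets, and let $w\in B(v_i,\varepsilon)$. The ball $B(w,\varepsilon)$ misses $Z'_{a,x}$. So for $|\beta|<p$, either $\partial^\beta g$ vanishes identically near $w$, or \eqref{basic} applies to it with $r=\varepsilon$. In both cases
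\[
|\partial_j\partial^\beta g(w)|\le\kappa\varepsilon^{-1}|\partial^\beta g(w)|\qquad(1\le j\le m).
\]
By induction, (a) and (b) hold with $K=\sqrt m\,\kappa^p$.

For (c), let $A\subset\R^q$. Apply Lemma~\ref{tuples} to the family $(\Sigma_a)$, with $a$ in the role of $x$ and with tuples of length $q+1$. We get $V_0,\dots,V_q\in U$ and $\varepsilon>0$ such that, for every $a$, some $V_j$ is at distance at least $2\varepsilon$ from $\Sigma_a$. The last assertion is Proposition~\ref{fewer}.
\end{proof}

\subsection{Regular projections in non-polynomially bounded structures}

We say that $(X_a)$ \emph{admits the loss $\Phi$ with constant $K$} if there is an exceptional family $(\Sigma_a)$ such that $V$ is $(\varepsilon,K/\varepsilon,p)$-regular with loss $\Phi$ for $X_a$ whenever $0<2\varepsilon\le\dist(V,\Sigma_a)$.

Suppose that $\mathcal D$ defines $\exp$, and put $\omega(r)=r\,\Phi(|\log r|)$. Apply Lemma~\ref{mono} with this $\omega$ to $f^1,\dots,f^M$, and use the union of the resulting sets as $Z'_{a,x}$ in Theorem~\ref{weak}. Then \eqref{basic}, with $r=\varepsilon$, shows that $(X_a)$ admits the loss $\Phi$ with any finite constant
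\begin{equation}\label{criterion}
K\geq\sqrt m\,\max_l\kappa_\omega(f^l).
\end{equation}

\begin{thm}\label{loss}
Assume that $\mathcal D$ is not polynomially bounded, and let $\Phi$ be a loss with $J=\int_0^\infty du/\Phi(u)<\infty$. Then every family $(X_a)$ admits the loss $\Phi$ with constant $2J\sqrt{n-1}$.
\end{thm}

\begin{proof}
Let $\phi$ be a slice with $\inf|\phi'|/\omega(\phi)>0$. It is strictly monotone, so
\[
\inf\frac{|\phi'|}{\omega(\phi)}\le\int_0^1\frac{|\phi'(t)|}{\omega(\phi(t))}\,dt\le\int_0^\infty\frac{dr}{\omega(r)}=2J .
\]
Now use \eqref{criterion}.
\end{proof}

For instance, in every o-minimal structure and for every $\eta>0$, a generic tuple of $n+1$ projections gives
\[
\|\grad f\|\le C|f|\,(1+|\log|f||)^{1+\eta}.
\]
By Proposition~\ref{spiral}, when $n\geq3$ no loss with $J=\infty$ works in all o-minimal structures defining it.

For a given set in $\Ranexp$, the real field with restricted analytic functions and $\exp$, one can do better. We recall two facts from \cite[\S\S3--4]{DMM}. Let $R$ be an elementary extension of $\Ranexp$, and let $\val$ be the valuation whose ring consists of the finite elements of $R$. For $S\subset R$, let $\langle S\rangle$ be the definable closure of $\R\cup S$ in the language of $\R_{\mathrm{an}}$. Call $E$ an \emph{an-field} if $E=\langle E\rangle$.
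\begin{itemize}
\item[(F1)] If $E$ is an an-field and $y\in R$, the $\Q$-vector space $\val(\langle E\cup\{y\}\rangle^*)/\val(E^*)$ has dimension at most $1$.
\item[(F2)] An an-field closed under $\exp$ and $\log$ is closed under all functions definable in $\Ranexp$.
\end{itemize}
Because of the restricted analytic functions, an an-field contains the exponentials of its finite elements and the logarithms of its positive elements of valuation $0$.

\begin{lem}\label{levels}
Let $(\phi_\beta)$ be a family of positive $C^1$ functions on $(0,1)$, definable in $\Ranexp$. There is $N\ge1$ such that
\[
\inf_{0<t<1}\frac{|\phi_\beta'(t)|}{\phi_\beta(t)\,\Phi_N(|\log\phi_\beta(t)|)}\le N\qquad\text{for all }\beta .
\]
\end{lem}

\begin{proof}
Suppose not. Since $\Phi_N$ increases with $N$, the compactness theorem gives an elementary extension $R$ and a parameter $\beta$ in $R$ such that $u=\log\phi_\beta$ satisfies $|u'|\ge N\Phi_N(|u|)$ on the interval $(0,1)$ of $R$, for all $N$. Then $u$ is strictly monotone, so it has no zero on one of the intervals $(0,1/2)$, $(1/2,1)$. Call that interval $I$. On $I$ the derivative of each $L_N\circ|u|$ is infinite. For real $t\in I$ put $y_t=|u(t)|$. By the mean value theorem,
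\begin{equation}\label{far}
L_N(y_t)-L_N(y_{t'})\ \text{ is infinite for all $N$ and all real $t\ne t'$ in $I$.}
\end{equation}

\emph{Step 1: closing under $\log$.} By (F1), the value group of $F_0=\langle\beta\rangle$ has finite dimension. Given $F_j$ with this property, choose finitely many positive elements whose valuations span its value group. Let $F_{j+1}$ be the an-field generated by $F_j$ and their logarithms. It contains the logarithm of every positive element of $F_j$, and its value group again has finite dimension. So $E_0=\bigcup_jF_j$ is an an-field closed under $\log$, with a countable value group.

\emph{Step 2: adjoining exponentials.} Let $E$ be an an-field closed under $\log$, and put $E'=\langle\exp E\rangle\supset E$. We claim that $\val(E'^*)=\val(\exp E)$.

Consider the $\Q$-subspaces $W$ with $\log E_{>0}\subset W\subset E$ and $\val(\langle\exp W\rangle^*)=\val(\exp W)$. The space $\log E_{>0}$ is one of them, and by Zorn's lemma there is a maximal one, $W$. Let $b\in E$. If $\val(e^b)\notin\val(\exp W)$, then (F1) shows that $W+\Q b$ is a larger such subspace, which is impossible. So $\val(e^{b})=\val(e^{b'})$ for some $b'\in W$. Then $b-b'$ is a finite element of $E$, hence lies in $\log E_{>0}$, and $b\in W$. Thus $W=E$, which proves the claim.

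It follows that $E'$ is closed under $\log$, and that the logarithm of any positive element of $E'$ differs from an element of $E$ by a finite amount.

\emph{Step 3.} Put $E_{j+1}=E_j'$. By (F2), every $y_t$ lies in some $E_j$. The functions $L_j$ are $1$-Lipschitz and $L_{j+1}=L_j\circ L_1$. So Step 2 and induction show that, for $0\le y\in E_j$, there is $0\le b\in E_0$ with $L_j(y)-b$ finite. For each real $t\in I$ choose such $j$ and $b=b_t$ for $y_t$. There are only countably many pairs $(j,\val(1+b_t))$, so two reals $t\ne t'$ give the same pair. Then $L_1(b_t)-L_1(b_{t'})$ is finite, and so is $L_{j+1}(y_t)-L_{j+1}(y_{t'})$. This contradicts \eqref{far}.
\end{proof}

\begin{thm}\label{anexp}
Assume that $\mathcal D$ defines $\exp$ and is contained in $\Ranexp$. Then every family $(X_a)$ admits the loss $\Phi_N$, for some $N$ and some constant. If $n\ge3$, no single $N$ works for all bounded definable hypersurfaces.
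\end{thm}

\begin{proof}
Apply Lemma~\ref{levels} to the slices of $f^1,\dots,f^M$, which do not depend on the loss, and use \eqref{criterion}. The second assertion is Proposition~\ref{spiral} with $G=L_N$.
\end{proof}

\begin{thm}\label{plane}
Let $\mathcal D$ be arbitrary and let $X\subset\R^2$ be definable with $\dim X\le1$. Every triple outside a closed nowhere dense definable subset of $\R^3$ is $(\varepsilon,C,p)$-regular for $X$, for some $\varepsilon$ and $C$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{weak} with the sets that Lemma~\ref{mono} attaches to the $f^l$ for $\omega(r)=r$. Fix $V$ and $\varepsilon$ with $0<2\varepsilon\le\dist(V,\Sigma)$, and suppose that no $C$ works. Lemma~\ref{mono} gives points $x_\nu$, functions $f_\nu$ among the $f^l_{x_\nu}$, and intervals of length $\varepsilon$ in a fixed bounded set, on which $f_\nu$ is $C^1$, nonzero, and satisfies $|f_\nu'|\ge\nu|f_\nu|$. After passing to a subsequence, all these intervals contain one open interval $I$. The arc $\gamma_\nu(w)=x_\nu+f_\nu(w)\hat w$, $w\in I$, is injective and lies in $X$. Its derivative is $f'_\nu\cdot(\tau_\nu,1)$, where $\tau_\nu(w)=w+f_\nu(w)/f_\nu'(w)$ tends uniformly to $w$.

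Let $\Gamma$ be the set of $(\tau,y)\in\R\times X$ such that $\R\hat\tau$ is a limit of lines $\R(z-y)$ with $z\in X\setminus\{y\}$, $z\to y$. It is definable with finite fibres over $X$, so $\dim\Gamma\le1$. After shrinking $I$, the part of $\Gamma$ over $I$ is a finite disjoint union of graphs of definable $C^1$ maps $I\to X$. Let $I'\subset I$ be a compact interval with nonempty interior. For large $\nu$, the continuous map $(\tau_\nu,\gamma_\nu)$ sends $I'$ into one of these graphs. So there is a definable $C^1$ map $\gamma=(\gamma^1,\gamma^2):I\to X$, with graph in $\Gamma$, such that $\gamma_\nu=\gamma\circ\tau_\nu$ on $I'$ along a subsequence.

Since $\gamma_\nu$ is injective, $\gamma$ is constant on no subinterval of $I'$. Hence $X$ is a $C^1$ curve near $\gamma(w)$ for all but finitely many $w\in I'$, and its tangent there is $\R\hat w$. Thus $(\gamma^1)'=w(\gamma^2)'$ on $I'$. On the other hand, $\pi_w(\gamma_\nu(w))=\pi_w(x_\nu)$ is affine in $w$, and so is its limit $\gamma^1(w)-w\gamma^2(w)$. The derivative of this limit is $-\gamma^2$. So $\gamma^2$ is constant on $I'$, and then so is $\gamma^1$, a contradiction.
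\end{proof}

Thus the theorem without loss holds for all definable subsets of $\R^n$ of dimension less than $n$ exactly when $n=2$ or $\mathcal D$ is polynomially bounded.

\begin{question}
The losses in Theorem~\ref{anexp} have $\int_0^\infty du/\Phi=\infty$. In an arbitrary o-minimal structure, does every definable set of dimension less than $n$ admit some loss of this kind, depending on the set?
\end{question}

\section{The optimal aperture for semialgebraic sets}

A semialgebraic set has \emph{degree at most $D$} if it is a Boolean combination of sets $\{P_j>0\}$ and $\{P_j=0\}$, where the $P_j$ are nonconstant real polynomials with $\sum_j\deg P_j\le D$. We take the directions in the cube $\mathcal Q=([-1,1]^m)^{n+1}$, so that a small aperture $\varepsilon$ is comparable to the angle of the cones.

\begin{thm}\label{degree}
There is $K\geq1$, depending only on $n$, such that the following holds.
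\begin{itemize}
\item[(a)] Let $X\subset\R^n$ have degree at most $D$ and dimension less than $n$, and let $0<\varepsilon\le1$. Outside a set of measure at most $KD^{2n+2}\varepsilon$, every $V\in\mathcal Q$ is $(\varepsilon,KD/\varepsilon,p)$-regular for $X$, with analytic sheets. In particular such a $V$ exists for $\varepsilon=K^{-1}D^{-2n-2}$.
\item[(b)] For every $D\ge K$ there is a union of at most $D$ hyperplanes for which no $V\in\mathcal Q$ is $(KD^{-2n-2},1)$-weak regular.
\end{itemize}
\end{thm}

Below, the constants in $O(\cdot)$ depend only on $n$.

\begin{proof}[Proof of (a)]
Let $P=F_1\cdots F_s$ be the product of the distinct irreducible real factors of the $P_j$. It is square-free, and $X\subset\{P=0\}$ because $X$ has empty interior. Let $\Delta(x,w)$ be the resultant in $t$ of $P(x+t\hat w)$ and its $t$-derivative. The coefficients of $P(x+t\hat w)$ have degree at most $D$ in $(x,w)$, so $\deg\Delta\le2D^2$. We have $\Delta(x,w)\ne0$ exactly when $t\mapsto P(x+t\hat w)$ has degree $\deg P$ and simple roots.

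If $x\in\CC^n$ and $P(x)\ne0$, then $\Delta(x,\cdot)\not\equiv0$. Indeed, the map of Remark~\ref{smooth} is also an algebraic isomorphism over $\CC$, so $P(x+t\hat w)$ is square-free in $\CC[w,t,t^{-1}]$. It is not divisible by $t$, so it is square-free in $\CC[w,t]$, and hence in $\CC(w)[t]$.

\emph{Step 1: the exceptional hypersurface.} Put $N=(n+1)m$ and $\delta=(2D^2)^{n+1}$. Consider the irreducible components of
\[
\{(x,V)\in\CC^n\times\CC^N:\ \Delta(x,v_1)=\dots=\Delta(x,v_{n+1})=0\}
\]
on which $P(x)$ is not identically zero. They have dimension at most $n+(n+1)(m-1)=N-1$. By B\'ezout's inequality their degrees add up to at most $\delta$. Taking the closure of a linear image does not increase the degree, and a proper irreducible subvariety of $\CC^N$ lies in a hypersurface of no larger degree (see \cite{He} for these three facts). So the projections of these components to $\CC^N$ lie in a complex hypersurface $Y$ of degree at most $\delta$.

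\emph{Step 2: the set $\mathcal B=\{V\in\mathcal Q:\dist(V,Y)<2\varepsilon\}$ has measure $O(\delta\varepsilon)$.} We use two classical facts about $(2N-2)$-dimensional volume \cite{Ch}. By Lelong's inequality, the volume of $Y$ in a ball of radius $\varepsilon$ centred on $Y$ is at least $c_N\varepsilon^{2N-2}$, with $c_N>0$. By Wirtinger's formula, the volume of a Borel subset of $Y$ is the sum of the volumes of its projections to the $N$ coordinate hyperplanes, counted with multiplicity.

Let $\Pi=[-4,4]+\sqrt{-1}\,[-3\varepsilon,3\varepsilon]\subset\CC$. The multiplicities are almost everywhere at most $\delta$, so $Y\cap\Pi^N$ has volume at most $N\delta(48\varepsilon)^{N-1}$. Take a maximal $6\varepsilon$-separated subset of $\mathcal B$. The complex balls of radius $3\varepsilon$ around its points are disjoint and lie in $\Pi^N$, and each contains a ball of radius $\varepsilon$ centred on $Y$. So there are $O(\delta\varepsilon^{1-N})$ such points. The real balls of radius $6\varepsilon$ around them cover $\mathcal B$, which gives the bound.

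\emph{Step 3: the sheets.} Let $V\in\mathcal Q\setminus\mathcal B$ and $x\in\R^n$. Choose $x_\nu\to x$ with $P(x_\nu)\ne0$. As in Lemma~\ref{tuples}, for each $\nu$ there is $i$ such that $\Delta(x_\nu,\cdot)$ has no zero in the ball $\mathbb B\subset\CC^m$ of centre $v_i$ and radius $2\varepsilon$. We may assume that $i$ does not depend on $\nu$. Since $\mathbb B$ is simply connected, we have on $\mathbb B$
\[
F_j(x_\nu+t\hat w)=c_j(w)\prod_{l\in\Lambda_j}(t-g_{l,\nu}(w)),\qquad 1\le j\le s.
\]
Here the $\Lambda_j$ are disjoint index sets, and $c_j(w)$ is the value at $\hat w$ of the form of highest degree of $F_j$. The $c_j$ have no zero in $\mathbb B$, which gives (1) for $\pi_{v_i}$. The $g_{l,\nu}$ are holomorphic, nowhere zero, and pairwise distinct at every point.

Since the $c_j$ do not vanish, the $g_{l,\nu}$ are locally bounded, uniformly in $\nu$. By Montel's theorem we may assume that $g_{l,\nu}\to g_l$ locally uniformly. The same factorizations then hold for $x$ and the $g_l$. By Hurwitz's theorem,
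\begin{equation}\label{hurwitz}
\text{each $g_l$ and each $g_l-g_{l'}$ vanishes everywhere or nowhere on $\mathbb B$.}
\end{equation}
The function $\overline{g_l(\bar w)}$ is again one of the $g_{l'}$, by the identity theorem. So $g_l$ is real either everywhere or nowhere on $\mathbb B\cap\R^m$. If it is real, \eqref{hurwitz} shows that each $F_j(x+g_l(w)\hat w)$ has constant sign there. Then the points $x+g_l(w)\hat w$ lie all in $X$ or all outside $X$. This proves (2), the sheets being restrictions of some of the $g_l$.

\emph{Step 4: the gradient.} Let $g=g_l$ be nowhere zero, let $w\in B(v_i,\varepsilon)$, and let $e\in\R^m$ be a unit vector. Put $h(\zeta)=g(w+\zeta e)$ for complex $|\zeta|<\varepsilon$, and suppose that $h$ is not constant. Then $h$ takes each value $\tau$ at no more than $D$ points. Otherwise the polynomial $\zeta\mapsto P(x+\tau(w+\zeta e,1))$ would be zero, so some $g_{l'}$ would equal $\tau$ on the whole disc, and \eqref{hurwitz} would force $g=g_{l'}$.

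Hence the image of a holomorphic branch of $\log h$ contains no disc of radius greater than $\pi D$. By Bloch's theorem it contains a disc of radius $b\varepsilon|h'(0)/h(0)|$, where $b>0$ is an absolute constant. Therefore $|h'(0)|\le\pi D|h(0)|/(b\varepsilon)$. This also holds for constant $h$, and it gives (3).
\end{proof}

\begin{proof}[Proof of (b)]
For $0<\eta\le1/2$ we construct a union of $O(\eta^{-1/(2n+2)})$ hyperplanes for which no $V\in\mathcal Q$ is $(9n\eta,1)$-weak regular. This implies (b).

For each $r\in\{1/2,1/4,\dots\}$ with $r\ge\eta$, put $q_r=32n+(r/\eta)^{1/(2n+2)}$. Let $S$ be the set of all numbers
\[
b+\kappa jq_r^{-l}\qquad(b\in\{0,1\},\ \kappa\in\{r,1\},\ j\in\mathbb Z,\ |j|\le8q_r,\ 1\le l\le2n+2),
\]
for all these $r$. Summing over $r$, we find $|S|=O(\eta^{-1/(2n+2)})$. Define linear forms on $\R^m$ by $\xi_i(y)=y_i$ for $i\le m$ and $\xi_n=\xi_{n+1}=\xi_1+\dots+\xi_m$. Let $X$ be the union of the hyperplanes
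\[
\xi_i(z')\pm 20n\,z_n=\gamma\qquad(1\le i\le n+1,\ \gamma\in S).
\]
By Remark~\ref{smooth}, it suffices to find, for each $V\in\mathcal Q$, a point $x$ such that every cone $C_{9n\eta}(x,v_i)$ contains a point of two distinct hyperplanes of $X$.

Put $a_i=\xi_i(v_i)$ and $\theta_i=\frac12-\frac{a_i}{40n}\in[\frac14,\frac34]$. For numbers $\alpha_i,\beta_i\in S$ to be chosen, put $h_i=\theta_i\alpha_i+(1-\theta_i)\beta_i$. Group the indices as $G_1=\{1,\dots,m\}$, $G_2=\{n\}$, $G_3=\{n+1\}$, and put
\[
A_j=\sum_{i\in G_j}a_i\in[-n,n],\qquad H_j=\sum_{i\in G_j}h_i .
\]
After moving $V$ inside $\mathcal Q$ by less than $n\eta$, we may assume that the $A_j$ are distinct. Name the three groups $\lambda,\mu,\nu$ so that $A_\mu=(1-\rho)A_\lambda+\rho A_\nu$ with $0<\rho\le1/2$. Put $T=H_\mu-(1-\rho)H_\lambda-\rho H_\nu$.

\smallskip
\textbf{Fact.} \emph{One can choose $\alpha_i,\beta_i\in S$ with $|\alpha_i-\beta_i|\le5$ for all $i$, $H_\nu-H_\lambda\ge1/2$, and $|T|\le\eta$.}
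\smallskip

Start with $\alpha_i=\beta_i=1$ for one $i\in G_\nu$, and $\alpha_i=\beta_i=0$ for all other $i$. Then $H_\nu-H_\lambda=1$ and $T=-\rho$, so we are done if $\rho\le\eta$. Otherwise take $r$ as above with $r/2<\rho\le r$, and put $q=q_r$. List the $2n+2$ numbers $\alpha_i,\beta_i$, beginning with one whose index is in $G_\mu$. Add $\kappa_lj_lq^{-l}$ to the $l$-th of them, where $\kappa_l=1$ if its index is in $G_\nu$ and $\kappa_l=r$ otherwise. Then
\[
\frac Tr=-\frac\rho r+\sum_{l=1}^{2n+2}c_lj_lq^{-l},\qquad \tfrac18\le|c_l|\le1,
\]
where the $c_l$ do not depend on the integers $j_l$. Let $T_l$ be this expression truncated after the $l$-th summand, so that $|T_0|\le1$. If $|T_{l-1}|\le q^{1-l}$, let $j_l$ be $-T_{l-1}q^l/c_l$ rounded towards zero. Then $|j_l|\le8q$ and $|T_l|\le q^{-l}$. At the end all the numbers lie in $S$, and $|T|\le rq^{-2n-2}\le\eta$. The first number has moved by at most $8r\le4$, and each of the others by at most $8/q\le1/(4n)$. So $|\alpha_i-\beta_i|\le5$, and $H_\nu-H_\lambda$ has changed by at most $1/4$. The Fact is proved.

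\smallskip
Put $s=(H_\nu-H_\lambda)/(A_\nu-A_\lambda)$. Then $|s|\ge1/(4n)$, and the three numbers $H_j-sA_j$ differ pairwise by at most $|T|\le\eta$. Define $y\in\R^m$ by $y_i=h_i-sa_i$. Since $\xi_n(y)=\xi_{n+1}(y)=H_1-sA_1$, we get
\[
|\xi_i(y)+sa_i-h_i|\le\eta\qquad(1\le i\le n+1).
\]
Put $\zeta_i=(\alpha_i-\beta_i)/(40n)$ and $t_i=s+\zeta_i$, so that $|t_i|\ge1/(8n)$. As $h_i=\frac12(\alpha_i+\beta_i)-a_i\zeta_i$, the last inequality reads
\[
|\xi_i(y+t_iv_i)-\tfrac12(\alpha_i+\beta_i)|\le\eta .
\]
So there is $w_i$ with $\|w_i-v_i\|\le8n\eta$ and $\xi_i(y+t_iw_i)=\frac12(\alpha_i+\beta_i)$. Take $x=(y,-s)$. The point $x+t_i\hat w_i=(y+t_iw_i,\zeta_i)$ lies on both hyperplanes
\[
\xi_i(z')+20n\,z_n=\alpha_i,\qquad \xi_i(z')-20n\,z_n=\beta_i .
\]
Each $w_i$ is at distance less than $9n\eta$ from the original $v_i$, so $x$ is the required point.
\end{proof}

\begin{question}
Theorem~\ref{degree} determines the order of $\varepsilon$, but for the constant in (3) it gives only the upper bound $C=O(D^{2n+3})$. What is the best order of $C$ for $n+1$ projections?
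\end{question}

\end{document}
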